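\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
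\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The signature of the Ricci curvature of left-invariant Riemannian
metrics on unimodular solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected unimodular solvable Lie group and $\g$ its Lie algebra.
We define an explicit subset $\Sigma(\g)$ of $\mathbb{N}^3$ and prove that it is
exactly the set of Ricci signatures of the left-invariant Riemannian metrics on
$G$. Once a flat ideal has been split off, there are only two constraints. The
number of negative eigenvalues is at least the number of generators of the Lie
algebra, and the number of positive eigenvalues is at least the largest
multiplicity of a minimal ideal. The nilpotent case is a theorem of Arroyo and
Lafuente. We also show that every signature with at least two negative
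eigenvalues and at least one positive eigenvalue occurs on $\mathrm{SL}(n,\R)$.
\end{abstract}

\section{Introduction}

The sign of the Ricci curvature of a Riemannian manifold carries information on
its topology and on its isometries. For a left-invariant metric on a Lie group,
the Ricci tensor has the same signature at all points, and one expects the Lie
algebra to dictate which signatures can appear. This is the following
classical question.

\begin{problem}\label{p}
Given a connected Lie group $G$, find the set of Ricci signatures of its
left-invariant Riemannian metrics.
\end{problem}

The answer is due to Milnor \cite{Mi} in dimension $3$ and to Kremlyov and
Nikonorov \cite{KN} in dimension $4$. For nilpotent groups, Djiadeu Ngaha,
Boucetta and Wouafo Kamga \cite{DBW} found a set containing all the Ricci
signatures and conjectured that all its elements are realized. Arroyo and
Lafuente \cite{AL} showed that this set is in general too large, and solved
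Problem \ref{p} for all nilpotent groups. Less is known for solvable groups.
Dotti Miatello \cite{Do} studied the unimodular ones, and is credited in
\cite{AL,KN} with the two-step solvable case. Nikonorov \cite{Ni} characterized
the metrics on solvable groups with fewer than two negative Ricci eigenvalues.
In this paper we solve Problem \ref{p} for all unimodular solvable Lie groups.
This class contains every solvable Lie group that admits a lattice.

We first define the set $\Sigma(\g)$. A signature is written $(s^-,s^0,s^+)$,
the entries being the numbers of negative, zero and positive eigenvalues. Let
$\g$ be a real solvable Lie algebra. A \emph{character} is a linear map
$\g\to\C$ vanishing on $[\g,\g]$. By Lie's theorem, the eigenvalues of $\ad_x$
are the values at $x$ of $\dim\g$ characters, the \emph{weights} of $\g$. Their
common kernel is the nilradical $\fn$. We denote by $\fr$ the common kernel of
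their real parts.

For a Lie algebra $\h$ and an ideal $\fii$ of $\h$, we put
\begin{align*}
d(\h)&=\text{the least number of generators of }\h,\\
c(\h,\fii)&=\text{the least codimension of a subspace of $\h$ which contains}\\
&\quad\ \text{no nonzero ideal of $\h$ lying in $\fii$}.
\end{align*}
For solvable $\h$ both numbers are computed by linear algebra
(Lemma \ref{alg}).

\begin{definition}
A \emph{flat splitting} of $\g$ is a decomposition
$\g=(\h\oplus\ft)\ltimes\fb$, where $\fb$ is a direct sum of minimal ideals of
$\g$, $\h$ is a subalgebra, and $\ft\subset\fr$ is an abelian subalgebra
commuting with $\h$. Any of the three terms may be zero.
\end{definition}

Let $\Sigma(\g)$ be the set of triples $(s^-,s^0,s^+)\in\mathbb{N}^3$ with sum
$\dim\g$ such that, for some flat splitting,
\begin{equation}\label{Sigma}
s^-\ge d(\h),\qquad s^0\ge\dim\ft+\dim\fb,\qquad s^+\ge c(\h,\h\cap\fr).
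\end{equation}
For instance, if no minimal ideal of $\g$ has a complementary subalgebra, then
$\ft=\fb=0$ and the only conditions are $s^-\ge d(\g)$ and $s^+\ge c(\g,\g)$.
Our first result gives the obstructions.

\begin{theorem}\label{T1}
Let $G$ be a connected unimodular solvable Lie group with Lie algebra $\g$. The
Ricci signature of any left-invariant Riemannian metric on $G$ belongs to
$\Sigma(\g)$.
\end{theorem}

In particular, $s^-\le1$ forces $\dim\h\le1$ and $s^+=0$, in agreement with
\cite{Ni}. Our second result says that there is no other obstruction.

\begin{theorem}\label{T2}
Let $G$ be a connected unimodular solvable Lie group with Lie algebra $\g$.
Every element of $\Sigma(\g)$ is the Ricci signature of a left-invariant
Riemannian metric on $G$.
\end{theorem}

The answer can be made purely numerical when $\fr=\fn$, for example when $G$ is
completely solvable or exponential. For a character $\la$, put
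\begin{align*}
Z_\la(\g)&=\{z\in\g_\C:\ [x,z]=\la(x)z\ \text{ for all }x\in\g\},\\
U_\la(\g)&=\{\eta\in\g_\C^*:\ \eta([x,y])=\la(x)\eta(y)-\la(y)\eta(x)
\ \text{ for all }x,y\in\g\}.
\end{align*}
Let $z_\la$ and $u_\la$ be the complex dimensions of these spaces, and $a_\la$
the rank of the pairing $U_\la(\g)\times Z_\la(\g)\to\C$.

\begin{corollary}\label{C1}
Let $\g$ be unimodular and solvable, with $\fr=\fn$. A triple
$(s^-,s^0,s^+)\in\mathbb{N}^3$ with sum $\dim\g$ is a Ricci signature if and
only if the integers $k_\la=\max(0,\,u_\la-s^-,\,z_\la-s^+)$, indexed by the
distinct weights of $\g$, satisfy
\[
k_\la\le a_\la\ \text{ for all }\la,\qquad\sum_\la k_\la\le s^0.
\]
\end{corollary}

If $\g$ is nilpotent, the only weight is $0$. Then $u_0=\dim\g/[\g,\g]$, $Z_0$
is the complexified center, and $a_0$ is the dimension of the center modulo its
intersection with $[\g,\g]$. In this case Corollary \ref{C1} is
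\cite[Theorem A]{AL}.

Our third result shows that the method also applies to some non-solvable
groups.

\begin{theorem}\label{T3}
Let $G$ be a connected Lie group whose Lie algebra is split simple and not of
type $D_{2k}$, for example $\mathrm{SL}(n,\R)$ with $n\ge2$. Every triple
$(s^-,s^0,s^+)\in\mathbb{N}^3$ with sum $\dim G$, $s^-\ge2$ and $s^+\ge1$ is the
Ricci signature of a left-invariant Riemannian metric on $G$.
\end{theorem}

We prove Theorems \ref{T1} and \ref{T2} for \emph{every} solvable Lie group,
with the Ricci tensor replaced by the tensor $\ric^*$ defined in
\eqref{ricstar}. This is the Bakry--\'Emery Ricci tensor of the right Haar
measure, and it equals $\ric$ when $G$ is unimodular. For the ordinary Ricci
tensor unimodularity cannot be dropped, as the hyperbolic plane shows. We do not
solve Problem \ref{p} for non-unimodular solvable groups, where it includes the
question of negative Ricci curvature \cite{NN}. Nor do we decide the triples
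left out of Theorem \ref{T3}.

To construct metrics, we fix vectors $v_i$ generating the Lie algebra and
covectors $\xi_j$ with $\xi_j(v_i)=0$, and we minimize
$-\mathrm{scal}+\sum|v_i|^2+\sum|\xi_j|^2$. The signature can be read off
from the Euler--Lagrange equation. The variational description of the Ricci
tensor is classical; see \cite{La} for its moment map form. Our compactness
argument (Lemma \ref{min}) is modelled on the closed orbit lemma of \cite{AL}.
Adding vectors and covectors to such a problem is familiar from quiver varieties
\cite{Na} and from balanced realizations in control theory \cite{He}. The
formula for $d(\h)$ is an analogue of a theorem of Gasch\"utz \cite{Ga} on
finite solvable groups. The main difficulty comes from non-real weights, in
whose presence the scalar curvature no longer controls the Lie bracket.

The paper is organized as follows. Section \ref{s2} contains the reduction
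lemmas, and Section \ref{s3} the proof of Theorem \ref{T1}. In Section \ref{s4}
we prove Theorem \ref{T2} and Corollary \ref{C1}. Section \ref{s5} contains the
proof of Theorem \ref{T3} and a table of examples.

\section{Reduction of the Ricci operator of a solvable Riemannian Lie
group}\label{s2}

In this section $\h$ is a nonzero real solvable Lie algebra.

\subsection{Generators and minimal ideals}

A minimal ideal $W$ of $\h$ is abelian, so all the weights of $\h$ vanish on it.
It can be identified with $\R$ or $\C$ in such a way that $\ad_x|_W$ is the
multiplication by $\la(x)$. Here $\la$ is a weight, which is not real if $W=\C$.
We denote by $J$ the multiplication by $i$ on $\C$.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[$(i)$] Let $\fe$ be a maximal subalgebra of $\h$ and $I$ the largest ideal
of $\h$ contained in $\fe$. Then $\h/I=(\fe/I)\ltimes W$, where $W$ is a minimal
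ideal of $\h/I$ whose weight $\la$ is injective on $\fe/I$. If $\eta$ is the
projection onto $W$ along $\fe/I$, the bracket of $\h/I$ is
$[x,y]=\la(x)\eta(y)-\la(y)\eta(x)$.
\item[$(ii)$] For any ideal $\fii$ of $\h$,
\[
d(\h)=\max_\la\dim U_\la(\h),\qquad
c(\h,\fii)=\max_\la\dim\bigl(Z_\la(\h)\cap\fii_\C\bigr),
\]
where the maxima are taken over all characters or, equivalently, over the
weights. A Zariski generic subspace of dimension $q\ge d(\h)$ generates $\h$. A
Zariski generic subspace of codimension $p\ge c(\h,\fii)$ contains no nonzero
ideal lying in $\fii$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $W$ be a minimal ideal of $\h/I$. By maximality, $\h/I=\fe/I+W$. The
centralizer of $W$ in $\fe/I$ is an ideal of $\h/I$, so it is zero. Hence the
sum is direct, $\la$ is injective on $\fe/I$, and $\fe/I$ is abelian.

$(ii)$ The kernel in $\h$ of an element of $U_\la(\h)$ is a subalgebra. By
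$(i)$, every maximal subalgebra is such a kernel, with $\la$ a weight. So a
subspace generates $\h$ if and only if it is annihilated by no nonzero element
of any $U_\la(\h)$, and it suffices to test the weights. By Lie's theorem, a
subspace $C$ contains no nonzero ideal lying in $\fii$ if and only if
$C_\C\cap Z_\la(\h)\cap\fii_\C=0$ for all $\la$, and $Z_\la(\h)=0$ unless $\la$
is a weight. There are finitely many weights, and real subspaces are Zariski
dense in the complex Grassmannians. The assertions follow.
\end{proof}

\subsection{The modified Ricci tensor}

Let $g=\langle\,,\rangle$ be an inner product on $\h$, $(e_i)$ an orthonormal
basis, and $S(f)=\frac12(f+f^*)$ the symmetric part of an endomorphism $f$. Put
\begin{equation}\label{ricstar}
\ric^*(x,y)=\frac14\sum_{i,j}\langle[e_i,e_j],x\rangle\langle[e_i,e_j],y\rangle
-\tr\bigl(S(\ad_x)S(\ad_y)\bigr).
\end{equation}
The Ricci tensor is $\ric(x,x)=\ric^*(x,x)-\langle[H,x],x\rangle$, where
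$\langle H,x\rangle=\tr\ad_x$; see \cite[7.38]{Be}.

We call \emph{shift} a positive semi-definite symmetric bilinear form $\beta$ on
$\h$ whose kernel contains $[\h,\h]$. Given a shift, we put
\[
\rho=\ric^*-\beta,
\]
and we denote by $R$ the corresponding symmetric operator. Let $B$ be the
Killing form, $|\mu|^2=\sum_{i,j}|[e_i,e_j]|^2$, and
\[
E(g)=\tfrac14|\mu|^2+\tr_g\bigl(\tfrac12B+\beta\bigr).
\]
Differentiating, we get for any symmetric bilinear form $k$
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}E(g+tk)=\langle\rho,k\rangle.
\end{equation}
Formulas \eqref{ricstar} and \eqref{var} do not require solvability.

Let $I$ be an ideal and $(f_i)$ an orthonormal basis of $I^\perp$, and identify
$\h/I$ with $I^\perp$ as a Euclidean space. Writing $\ad_x$ in block triangular
form, we obtain for $x\in I^\perp$
\begin{equation}\label{quot}
\ric^*(x,x)=\ric^*_{\h/I}(x,x)-|S(\ad_x|_I)|^2-\frac12\sum_i|[x,f_i]_I|^2,
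\end{equation}
where the subscript $I$ denotes the orthogonal projection onto $I$. If $I$ is
abelian, $w\in I$ and $T_i=\ad_{f_i}|_I$, then
\begin{equation}\label{abel}
\ric^*(w,w)=\frac14\sum_{i,j}\langle[f_i,f_j],w\rangle^2
+\frac12\sum_i\langle[T_i,T_i^*]w,w\rangle.
\end{equation}

\begin{definition}
A \emph{split ideal} of $(\h,\beta,g)$ is a minimal ideal $W\subset\ker\beta$
such that $W^\perp$ is a subalgebra and all the operators $\ad_x|_W$ are normal.
We also put
\[
\fk=\{x\in[\h,\h]^\perp\cap\ker\beta:\ \ad_x\text{ is skew-symmetric}\}.
\]
\end{definition}

\begin{lemma}\label{split}
\begin{enumerate}
\item[$(i)$] The space $\fk$ is an abelian subalgebra contained in $\ker R$, and
$\ad_x$ commutes with $R$ for $x\in\fk$.
\item[$(ii)$] Let $\fb$ be an orthogonal sum of split ideals. Then
$\fb\subset\ker R$, and the restriction of $\rho$ to the subalgebra $\fb^\perp$
is the form $\rho$ of $\fb^\perp$ for the shift $\beta+\beta_\fb$. Here
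$\beta_\fb=\sum(\re\la)^2$, the sum being over the weights of $\fb_\C$ with
their multiplicities.
\item[$(iii)$] A minimal ideal $W\subset\ker\beta$ on which $\rho\le0$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $x\in\fk$, then $Rx=0$ by \eqref{ricstar}. The maps $e^{t\ad_x}$ are
isometric automorphisms preserving $\beta$, so $\ad_x$ commutes with $R$ and
preserves $[\h,\h]^\perp$. Hence
$[\fk,\fk]\subset[\h,\h]\cap[\h,\h]^\perp=0$.

$(ii)$ The ideal $\fb$ is abelian, and $\rho$ vanishes on $\fb\times\fb$ by
\eqref{abel}. Take an orthonormal basis adapted to $\h=\fb^\perp\ltimes\fb$.
Each $[e_i,e_j]$ lies in $\fb$ or in $\fb^\perp$. For $w\in\fb$ and
$x\in\fb^\perp$, the operator $S(\ad_w)$ is block off-diagonal and $S(\ad_x)$ is
block diagonal. So $\rho(w,x)=0$. The last assertion follows from \eqref{quot},
because $|S(\ad_x|_\fb)|^2=\beta_\fb(x,x)$ by normality.

$(iii)$ Taking the trace of \eqref{abel} over $W$ shows that $W^\perp$ is a
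subalgebra and that $\rho|_W$ has trace zero. Thus $\rho|_W=0$ and
$\sum[T_i,T_i^*]=0$. If $W=\C$, this sum is $|\im\la|^2[J,J^*]$. So $J$ is
normal, and so are all the $\ad_x|_W$.
\end{proof}

The next lemma is the counterpart of $(iii)$ for subalgebras. It is the key to
the bound on $s^-$.

\begin{lemma}\label{key}
Let $\fe$ be a maximal subalgebra of $\h$ such that $\rho\ge0$ on $\fe^\perp$.
Then either $\fe^\perp\subset\fk$, or there is a split ideal which is not
contained in $\fe$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{alg}$(i)$ and put $\bar\h=\h/I$. If $\fe=I$,
then $\fe\supset[\h,\h]$. So $\rho(x,x)=-|S(\ad_x)|^2-\beta(x,x)$ on
$\fe^\perp$, and $\fe^\perp\subset\fk$. Suppose now that $\fe\ne I$.

Let $\fa$ be the orthogonal complement of $W$ in $\bar\h$. It has dimension $1$
or $2$. Choose an orthonormal basis $A_1,A_2$ of $\fa$ with
\[
\la(A_1)=a_1+ib,\qquad\la(A_2)=a_2,\qquad a_1,a_2,b\in\R,
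\]
where we put $A_2=0$ if $\dim\fa=1$. Note that $b\ne0$ if and only if $W=\C$.
Let $\phi_j=\eta(A_j)$, and let $z=\la(A_1)\phi_2-\la(A_2)\phi_1$ be the bracket
of $A_1$ and $A_2$ in $\bar\h$. In this proof, $(\,,)$ and $|\cdot|$ applied to
elements of $W$ refer to the standard inner product of $\R$ or $\C$. The inner
product induced by $g$ on $W$ is $(\Gamma\cdot,\cdot)$, where $\Gamma$ has
eigenvalues $\alpha_1\ge\alpha_2>0$ (with $\alpha_1=\alpha_2$ if $W=\R$). Put
\[
\gamma=\frac1{\alpha_2}-\frac1{\alpha_1},\qquad
\sigma=\frac12\Bigl(\frac{\alpha_1}{\alpha_2}+\frac{\alpha_2}{\alpha_1}\Bigr)-1.
\]
If $W=\C$, then $\sigma=|S(J)|^2$, and $[J,\Gamma^{-1}]$ has operator norm
$\gamma$ for the standard inner product. The function $E$ of $\bar\h$, with zero
shift, is
\[
\bar E=\dim W\,|\re\la|^2+\sigma|\im\la|^2+\tfrac12(\Gamma z,z).
\]

We vary the inner product of $\bar\h$ by adding $t(\eta\cdot,\eta\cdot)$. Then
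$\Gamma$ becomes $\Gamma+t$, and the lift orthogonal to $W$ of the class of
$A_j$ in $\bar\h/W$ becomes $A_j-t(\Gamma+t)^{-1}\phi_j$. The Gram matrix of
these lifts has derivative $((\phi_j,\phi_l))_{j,l}$ at $t=0$, and the last term
of $\bar E$ must be divided by its determinant. At $t=0$ we have
\[
\dot\phi_j=-\Gamma^{-1}\phi_j,\qquad
\dot z=-\Gamma^{-1}z-b[J,\Gamma^{-1}]\phi_2,\qquad
\dot\sigma=-\tfrac12\gamma^2(\alpha_1+\alpha_2).
\]
Therefore
\begin{align*}
\dot{\bar E}={}&-\dim W\,|a_1\phi_1+a_2\phi_2|^2-\sigma b^2|\phi_1|^2
-\tfrac12b^2\gamma^2(\alpha_1+\alpha_2)\\
&-\tfrac12|z|^2-b\,(\Gamma z,[J,\Gamma^{-1}]\phi_2)
-\tfrac12(\Gamma z,z)(|\phi_1|^2+|\phi_2|^2).
\end{align*}
Since $|\Gamma z|^2\le\alpha_1(\Gamma z,z)$, the term containing $J$ is at most
$\frac12b^2\gamma^2\alpha_1+\frac12(\Gamma z,z)|\phi_2|^2$. Hence
\begin{equation}\label{ineq}
\dot{\bar E}\le-|a_1\phi_1+a_2\phi_2|^2-\tfrac12b^2\gamma^2\alpha_2
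-\tfrac12|z|^2.
\end{equation}

On the other hand, \eqref{var} gives
$\dot{\bar E}=\ric^*_{\bar\h}(X,X)+\ric^*_{\bar\h}(Y,Y)$, where $X$ and $Y$ are
the vectors dual to $\re\eta$ and $\im\eta$. They span $\fe^\perp$, on which
$\rho\ge0$. Comparing \eqref{quot} and \eqref{ineq}, we obtain
\[
\gamma=0,\qquad z=0,\qquad a_1\phi_1+a_2\phi_2=0.
\]
We also obtain that $\fe^\perp$ is contained in the subalgebra
\[
\fs=\{x\in\h:\ \ad_x\text{ preserves $I^\perp$ and is skew-symmetric on }I\}.
\]

We claim that $W$, viewed inside $I^\perp$, is contained in $\fs$. If
$\dim\fa=2$, then $a_2\ne0$ and $\phi_1=\la(A_1)\phi_2/a_2$. Thus
$(a_1^2+a_2^2+ia_1b)\phi_2=0$, and $\phi_1=\phi_2=0$. The same conclusion holds
if $\dim\fa=1$ and $a_1\ne0$. Whenever $\phi_1=\phi_2=0$, we have
$W=\fe^\perp\subset\fs$. In the remaining case, $\bar\h$ is the Lie algebra of
Euclidean motions of the plane, and $\fe^\perp$ is a plane different from $W$.
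Such a plane is not a subalgebra of $\bar\h$. As
$[\fe^\perp,\fe^\perp]\subset I^\perp$, it follows that
$I^\perp=\fe^\perp+[\fe^\perp,\fe^\perp]\subset\fs$. This proves the claim.

Consequently $[I^\perp,W]=W$ in $\h$, and $W\subset[\h,\h]\subset\ker\beta$. The
elements of $W$ act on $I$ by nilpotent skew-symmetric operators, so $[W,I]=0$.
Thus $W$ is a minimal ideal of $\h$ which is not contained in $\fe$. The
operators $\ad_x|_W$ are normal because $\gamma=0$, and $W^\perp=\fa+I$ is a
subalgebra because $z=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

We begin with a remark that will also be used in the next section. Let
$\g=(\h\oplus\ft)\ltimes\fb$ be a flat splitting. The weights of $\g$ restrict
on $\h$ to weights of $\h$, to weights of $\fb_\C$, or to zero. Those of $\h$
vanish on its minimal ideals. So a minimal ideal of $\h$ lies in $\fr$ if and
only if it lies in $\ker\beta_\fb$, and
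\begin{equation}\label{cc}
c(\h,\h\cap\fr)=c(\h,\h\cap\ker\beta_\fb).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\g$ be any solvable Lie algebra with an inner product, and let
$(s^-,s^0,s^+)$ be the signature of $\ric^*$. Take the zero shift, and let $\fb$
be a maximal orthogonal sum of split ideals. Give the subalgebra $\fb^\perp$ the
shift $\beta=\beta_\fb$. Let $\ft$ be the set of central elements of $\fb^\perp$
which lie in $\ker\beta$ and are orthogonal to $[\fb^\perp,\fb^\perp]$. Let $\h$
be the orthogonal complement of $\ft$ in $\fb^\perp$. Then
$\g=(\h\oplus\ft)\ltimes\fb$ is a flat splitting. By Lemma \ref{split}, the
kernel of $\ric^*$ contains $\ft+\fb$, and the restriction of $\ric^*$ to $\h$
is the form $\rho$ of $(\h,\beta)$. In particular $s^0\ge\dim\ft+\dim\fb$. We
may assume that $\h\neq0$.

The algebra $(\h,\beta)$ has no split ideal. Indeed, a central one would be
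orthogonal to $[\h,\h]$, hence contained in $\ft$. A non-central one would lie
in $[\h,\h]$ and therefore commute with $\fb$. It would then be a split ideal of
$\g$ orthogonal to $\fb$, contrary to the choice of $\fb$.

Let $P$ and $N$ be the sums of the positive and of the negative eigenspaces of
$R$ in $\h$. We have $\rho\le0$ on $P^\perp$. By Lemma \ref{split}$(iii)$,
$P^\perp$ contains no nonzero ideal lying in $\ker\beta$. By \eqref{cc},
$s^+\ge c(\h,\h\cap\fr)$.

We have $\rho\ge0$ on $N^\perp$. By Lemma \ref{key}, no maximal subalgebra
contains $N+\fk$, so $N+\fk$ generates $\h$. The abelian algebra $\fk$ acts on
$N$ by skew-symmetric operators. This action is faithful, because a nonzero
element of $\fk$ commuting with $N$ would be central and would span a split
ideal. Write $N=N_0\oplus N_1\oplus\dots\oplus N_l$, where $\fk$ acts trivially
on $N_0$ and irreducibly on the planes $N_1,\dots,N_l$. Then $\dim\fk\le l$. A
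basis of $\fk$, a basis of $N_0$ and one nonzero vector in each plane generate
$\h$. Hence $d(\h)\le\dim N_0+2l=s^-$.
\end{proof}

\section{Metrics with prescribed signature and a proof of
Theorem \ref{T2}}\label{s4}

Theorem \ref{T2} will follow from the next statement.

\begin{proposition}\label{exist}
Let $\h$ be a solvable Lie algebra of dimension $n$ with a shift $\beta$. Let
$q\ge d(\h)$ and $p\ge c(\h,\ker\beta)$ be integers with $p+q\le n$. There is an
inner product on $\h$ for which $\rho$ has signature $(q,n-p-q,p)$.
\end{proposition}

\subsection{Preliminaries}

A \emph{frame} is a family $\Phi=(v_1,\dots,v_q;\xi_1,\dots,\xi_p)$, with
$v_i\in\h$ and $\xi_j\in\h^*$, such that $\xi_j(v_i)=0$ for all $i,j$. It is
\emph{admissible} if the following conditions hold:
\begin{itemize}
\item the $v_i$ are linearly independent and generate $\h$;
\item the $\xi_j$ are linearly independent, and $\bigcap\ker\xi_j$ contains no
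nonzero ideal lying in $\ker\beta$.
\end{itemize}
Every frame is a limit of admissible frames. Indeed, since $p+q\le n$, there are
subspaces $N\subset C$, of dimension $q$ and codimension $p$ respectively, with
$v_i\in N$ and $\xi_j|_C=0$. Perturb the $v_i$ into a basis of $N$ and the
$\xi_j$ into a basis of the annihilator of $C$. Then apply a generic element of
$\mathrm{GL}(\h)$ close to the identity, and use Lemma \ref{alg}$(ii)$.

Let $\la_1,\dots,\la_n$ be the weights of $\h$. We have $B=B_+-B_-$, where
$B_+=\sum(\re\la_j)^2$ and $B_-=\sum(\im\la_j)^2$. For an inner product $g$,
put
\[
\kappa(g)=\tr_gB_-,\qquad
F_\Phi(g)=E(g)+\sum_i|v_i|_g^2+\sum_j|\xi_j|_g^2.
\]
On the nonempty closed set $\mathcal M=\{g:\kappa(g)\le1\}$ we have
\begin{equation}\label{coer}
\tfrac14|\mu|^2+\tr_g\beta+\sum_i|v_i|^2+\sum_j|\xi_j|^2\le F_\Phi(g)+\tfrac12.
\end{equation}

\begin{lemma}\label{min}
If $\Phi$ is admissible, the sublevel sets of $F_\Phi$ in $\mathcal M$ are
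compact. At a minimum point $g$ of $F_\Phi$ on $\mathcal M$,
\begin{equation}\label{EL}
\rho=\sum_j\xi_j^2-\sum_i\langle v_i,\cdot\rangle^2+\theta B_-,\qquad\theta\ge0.
\end{equation}
If $\kappa(g)<1$, we may take $\theta=0$, and $\rho$ has signature
$(q,n-p-q,p)$.
\end{lemma}

\begin{proof}
Write $\beta=\sum\zeta_l^2$ with $\zeta_l\in\h^*$. On a sublevel set, the norms
of $\mu$, $v_i$, $\xi_j$ and $\zeta_l$ are bounded by \eqref{coer}. So each
iterated bracket of the $v_i$ has bounded norm. These brackets span $\h$, hence
$g$ is bounded above. Likewise, each covector
\[
\zeta\circ\ad_{v_{i_1}}\circ\dots\circ\ad_{v_{i_k}},\qquad
k\ge0,\quad\zeta\in\{\xi_j\}\cup\{\zeta_l\},
\]
has bounded norm. The common kernel of these covectors is an ideal contained in
$\ker\beta\cap\bigcap\ker\xi_j$, so it is zero. Hence they span $\h^*$, and $g$
is bounded below. This proves compactness.

The gradient of $\kappa$ is $-B_-$, which is nonzero where $\kappa=1$. So
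\eqref{EL} follows from \eqref{var} and the Lagrange multiplier rule. Finally,
the vectors dual to the $\xi_j$ are orthogonal to the $v_i$. This gives the
signature when $\theta=0$.
\end{proof}

If all the weights are real, then $\kappa=0$ and Proposition \ref{exist} is
proved. From now on we assume that $B_-\ne0$. We must find an admissible frame
whose minimum point satisfies $\kappa<1$. We will take it close to a frame
coming from a metabelian quotient of $\h$.

\subsection{A metabelian quotient}

Let $\fn$ be the nilradical of $\h$. Let $\Lambda$ be the set of distinct
nonzero weights of $\h$ on $(\fn/[\fn,\fn])_\C$, and $m$ its cardinality. The
lower central series of $\fn$ shows that every nonzero weight of $\h$ is a sum
of elements of $\Lambda$. So $\Lambda$ contains a pair of non-real conjugate
weights, and $m\ge2$.

The algebra $\h$ acts on $\fn/[\fn,\fn]$ by commuting operators. Hence, for
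$\la\in\Lambda$, there is a nonzero $\zeta\in\fn_\C^*$ with
$\zeta([x,w])=\la(x)\zeta(w)$ for all $x\in\h$ and $w\in\fn$. Choose
$y\in\h_\C$ with $\la(y)=1$. By the Jacobi identity,
$\eta_\la=\zeta\circ\ad_y$ belongs to $U_\la(\h)$, and it extends $\zeta$. We
make these choices compatible with complex conjugation.

Let $\A$ be the $m$-dimensional real commutative algebra of functions
$f:\Lambda\to\C$ with $f(\bar\la)=\overline{f(\la)}$. Define $\chi,\eta:\h\to\A$
by $\chi(x)(\la)=\la(x)$ and $\eta(x)(\la)=\eta_\la(x)$, and put
$\mathcal L=\chi(\h)$. The restrictions of the $\eta_\la$ to $\fn$ are linearly
independent, so $\eta(\fn)=\A$. Therefore $\pi=(\chi,\eta)$ is a surjective
homomorphism of $\h$ onto the Lie algebra
\[
\fm=\mathcal L\ltimes\A,\qquad[(P,f),(P',f')]=(0,Pf'-P'f).
\]
The weights of $\h$ factor through $\chi$, and we regard them also as forms on
$\fm$. Their common kernel in $\fm$ is $\A=[\fm,\fm]$.

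Choose $X\in\mathcal L$ whose values on $\Lambda$ are distinct and nonzero. Then
$(X,\dots,X^m)$ and $(1,X,\dots,X^{m-1})$ are bases of $\A$. Let
$l=\dim\mathcal L$. There is a basis $P_1=X,P_2,\dots,P_l$ of $\mathcal L$ in
which $P_j$ is a monic polynomial in $X$ without constant term, of degree $k_j$,
with $1=k_1<\dots<k_l\le m$. We distinguish two cases.
\begin{itemize}
\item If $l\ge2$, put $r=l$ and $m'=m$.
\item If $l=1$, put $r=2$, $P_2=0$ and $m'=m-1$.
\end{itemize}
In both cases $r\le d(\h)\le q$, and $k_j\le m'$ for $j<r$. Also $p\ge1$,
because $[\h,\h]$ is a nonzero ideal lying in $\ker\beta$. For $\eps>0$, put
\[
w_j=(\eps^{k_j}P_j,0)\ \ (1\le j<r),\qquad
w_r=y_0=(\eps^{m+1}P_r,1),\qquad
y_i=(0,\eps^iX^i)\ \ (1\le i\le m').
\]
Then $\mathcal B_\eps=(w_1,\dots,w_{r-1},y_0,\dots,y_{m'})$ is a basis of $\fm$.
Let $\omega\in\fm^*$ be the coordinate along $y_{m'}$. It vanishes on
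$w_1,\dots,w_r$.

A power of $X$ of degree greater than $m'$ is a fixed linear combination of the
powers occurring in the basis $(X,\dots,X^m)$ if $l\ge2$, or
$(1,\dots,X^{m-1})$ if $l=1$. So, in the coordinates of $\mathcal B_\eps$,
\begin{equation}\label{br}
[w_j,y_i]=y_{i+k_j}+O(\eps),\qquad[w_j,w_{j'}]=0,\qquad[y_i,y_{i'}]=O(\eps)
\end{equation}
for $j,j'<r$, with the convention $y_i=0$ for $i>m'$. Moreover, every weight of
$\h$ takes values $O(\eps)$ on $\mathcal B_\eps$.

\begin{lemma}\label{model}
For small $\eps$, the following assertions hold.
\begin{enumerate}
\item[$(i)$] The vectors $w_1,\dots,w_r$ generate $\fm$, and $\ker\omega$
contains no nonzero ideal.
\item[$(ii)$] For every $K$ there is $K'$, independent of $\eps$, with the
following property. If an inner product on $\fm$ satisfies
$|\mu|,|\omega|,|w_1|,\dots,|w_r|\le K$, then $|\la_j|\le K'\eps$ for all $j$.
\item[$(iii)$] There is a frame $\Phi_\eps$ of $\h$ with $\pi(v_i)=w_i$ for
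$i\le r$, $\xi_1=\omega\circ\pi$, and all other entries zero, such that
$\inf_{\mathcal M}F_{\Phi_\eps}<K_0$. The constant $K_0$ is independent of
$\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[w_1,y_i]=y_{i+1}$ for $i<m'$, so the $w_j$ generate $\fm$. Consider
the covectors
\[
-\omega\circ\ad_{w_1}^{m'-k_j}\circ\ad_{w_r}\quad(1\le j<r),\qquad
\omega\circ\ad_{w_1}^{m'-i}\quad(0\le i\le m').
\]
By \eqref{br}, their matrix in $\mathcal B_\eps$ is $\mathrm{Id}+O(\eps)$. They
vanish on any ideal contained in $\ker\omega$, which proves $(i)$. Each weight
is a linear combination of them with coefficients $O(\eps)$, which proves
$(ii)$.

For $(iii)$, choose a homomorphism $\alpha:\h\to\R^k$ such that $(\chi,\alpha)$
identifies $\h/[\h,\h]$ with $\mathcal L\oplus\R^k$. The homomorphism
$(\pi,\alpha):\h\to\fm\oplus\R^k$ is surjective, and its kernel $I$ lies in
$[\h,\h]$. For $i\le r$, let $v_i$ be a preimage of $(w_i,0)$. Give
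$\fm\oplus\R^k$ the inner product for which $\mathcal B_\eps$ and the standard
basis of $\R^k$ together are orthonormal. Then $|\mu|$, $|w_i|$, $|\omega|$ and
the trace of $\beta$ are bounded independently of $\eps$, and the weights of
$\h$ have norm $O(\eps)$.

We lift this inner product to $\h$, one minimal ideal at a time, along a maximal
chain of ideals from $I$ to $0$. At each step we have a quotient $\h_1$ of $\h$,
a minimal ideal $W$ of $\h_1$ with weight $\la$, and an inner product on
$\h_1/W$. Make a complement of $W$ isometric to $\h_1/W$ and orthogonal to $W$,
and give $W$ the standard inner product multiplied by $t$. Forms vanishing on
$W$ keep their norms. As $t\to0$, the norm of a vector tends to that of its
image, and $|\mu_{\h_1}|^2$ tends to $|\mu_{\h_1/W}|^2+2\dim W\,|\la|^2$. Taking
$t$ small at each step, we obtain an inner product on $\h$ for which
$\kappa=O(\eps^2)$ and $F_{\Phi_\eps}$ is bounded independently of $\eps$.
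\end{proof}

\subsection{Proof of Proposition \ref{exist}}

\begin{proof}
Let $K$ be a bound for $|\mu|$, $|v_i|$ and $|\xi_j|$ given by \eqref{coer} when
$F_\Phi<K_0$, and let $K'$ be given by Lemma \ref{model}$(ii)$. Fix $\eps$ so
small that Lemma \ref{model} applies and $n(K'\eps)^2<1$. Write
$\Phi_\eps=(v_i;\xi_j)$. Choose admissible frames $\Phi^\nu\to\Phi_\eps$, and
minimum points $g_\nu$ of $F_{\Phi^\nu}$ on $\mathcal M$. For large $\nu$ we have
$F_{\Phi^\nu}(g_\nu)<K_0$. By Lemma \ref{min}, it suffices to prove that
$\kappa(g_\nu)<1$ for some $\nu$. Suppose that $\kappa(g_\nu)=1$ for all $\nu$.

\medskip
\noindent\emph{Step 1: passing to the limit.}
Identify each $(\h,g_\nu)$ isometrically with the Euclidean space $\R^n$. The
brackets, the shifts and the frames are bounded by \eqref{coer}. Hence so are
the weights $\la_1,\dots,\la_n$. The multipliers $\theta$ are bounded too, as
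one sees by taking the trace of \eqref{EL}.

Along a subsequence, all these data converge. The limit is a Euclidean solvable
Lie algebra $\h'$ with a shift, a frame $(v_i';\xi_j')$ and weights
$\la_1',\dots,\la_n'$. It satisfies \eqref{EL} and $\kappa=1$, and the norms of
its bracket and of its frame entries are at most $K$. Every linear relation
among the $\la_j$ holds among the $\la_j'$. Finally, for every Lie polynomial
$L$,
\begin{equation}\label{words}
\xi_j'(L(v'))=\xi_j(L(v)),\qquad\la_j'(L(v'))=\la_j(L(v)),
\end{equation}
because these numbers do not depend on the identification with $\R^n$ and are
continuous in the frame.

Let $N$ be the span of the $v_i'$, let $C=\bigcap\ker\xi_j'$, and let $\fe$ be
the subalgebra generated by $N$. By \eqref{words}, the elements $\pi(L(v))$ with
$L(v')=0$ form an ideal of $\fm$ contained in $\ker\omega$. This ideal is zero
by Lemma \ref{model}$(i)$. So there is a surjective homomorphism
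$\psi:\fe\to\fm$ with $\psi(v_i')=\pi(v_i)$. On $\fe$ we have
\[
\xi_1'=\omega\circ\psi,\qquad\xi_j'=0\ \ (j>1),\qquad\la_j'=\la_j\circ\psi.
\]
In particular, $\ker\psi$ is the largest ideal of $\fe$ contained in $C$. Give
$\fm$ the quotient inner product. By Lemma \ref{model}$(ii)$,
\begin{equation}\label{small}
\bigl|\la_j'|_\fe\bigr|\le K'\eps\qquad(j=1,\dots,n).
\end{equation}

\medskip
\noindent\emph{Step 2: the weights of $\h'$ vanish on the subalgebra $\fk$ of
$\h'$.}
Let $x\in\fk$ and $D=\ad_x$. The skew-symmetric derivation $D$ preserves $\rho$
and $B_-$. By \eqref{EL}, it preserves the form
\[
Q=\sum_j\xi_j'^{\,2}-\sum_i\langle v_i',\cdot\rangle^2.
\]
Since $N\subset C$, the sums of the positive and of the negative eigenspaces of
$Q$ are $C^\perp$ and $N$. Hence $D$ preserves $N$, $C$, $\fe$ and $\ker\psi$.
It induces a skew-symmetric derivation $\bar D$ of $\fm$ which preserves the
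hyperplane $\ker\omega$. Thus $\bar D(\fm)\subset\ker\omega$.

The weights of $\h'$ vanish on the image of $D$, so $\bar D(\fm)\subset\A$. As
$\A$ is abelian, we get $[u,\bar Df]=\bar D[u,f]$ for $u\in\fm$ and $f\in\A$.
Hence $\bar D(\A)$ is an ideal contained in $\ker\omega$, and it is zero. Thus
$\bar D^2=0$, and $\bar D=0$ by skew-symmetry.

The subalgebra $\fe+\R x$ acts on the subquotient $\psi^{-1}(\A)/\ker\psi=\A$ of
$\h'$, and $x$ acts trivially there. Each weight of this action is the
restriction of some $\la_j'$. So, for every $\la\in\Lambda$, there is an index
$j$ with $\la_j'|_\fe=\la\circ\psi$ and $\la_j'(x)=0$. The first equality means
that $\la_j=\la$. Every weight of $\h$ is a linear combination of these $\la_j$,
and the same relations hold in $\h'$. Therefore all the weights of $\h'$ vanish
at $x$.

\medskip
\noindent\emph{Step 3: conclusion.}
Let $\ff$ be the sum of $\fk$ and of all the split ideals of $\h'$. The weights
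of $\h'$ vanish on $\ff$, and $\ff\subset\ker R$ by Lemma \ref{split}. By
\eqref{EL}, $\ff\subset\ker Q$, so $\ff$ is orthogonal to $N$. Now $\ff^\perp$
is an intersection of subalgebras, hence $\fe\subset\ff^\perp$.

Since $\fk$ is abelian and normalizes $\fe$, the space $\fe+\ff$ is a
subalgebra. By \eqref{EL}, $\rho\ge0$ on $N^\perp$. So Lemma \ref{key} shows
that no maximal subalgebra contains $\fe+\ff$. Thus $\h'$ is the orthogonal sum
of $\fe$ and $\ff$, and $|\la_j'|=\bigl|\la_j'|_\fe\bigr|$. By \eqref{small},
\[
1=\kappa\le\sum_j|\la_j'|^2\le n(K'\eps)^2<1,
\]
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\g$ be any solvable Lie algebra. Let $(s^-,s^0,s^+)$ have sum $\dim\g$ and
satisfy \eqref{Sigma} for a flat splitting $\g=(\h\oplus\ft)\ltimes\fb$. Then
$s^-+s^+\le\dim\h$. By \eqref{cc} and Proposition \ref{exist}, there is an inner
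product on $\h$ for which $\ric^*_\h-\beta_\fb$ has $s^-$ negative and $s^+$
positive eigenvalues.

Write $\fb$ as a direct sum of minimal ideals, and give each of them its
standard inner product. Give $\ft$ any inner product, and declare $\h$, $\ft$
and these ideals mutually orthogonal. The summands of $\fb$ are then split, and
$\beta_\fb$ vanishes on $\ft$. By Lemma \ref{split}, the kernel of $\ric^*$
contains $\ft+\fb$, and $\ric^*=\ric^*_\h-\beta_\fb$ on $\h$. So $\ric^*$ has
signature $(s^-,s^0,s^+)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Since $\fr=\fn$, the factor $\ft$ of a flat splitting is central and can be
absorbed into $\fb$. So we only need the splittings $\g=\h\ltimes\fb$. Let
$j_\la$ be the multiplicity of the weight $\la$ in $\fb_\C$.

The families that occur are exactly those with
$0\le j_\la=j_{\bar\la}\le a_\la$. Indeed, given a splitting, take a basis of
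$\fb_\C$ made of eigenvectors. The coordinate along an eigenvector of weight
$\la$, extended by zero on $\h$, belongs to $U_\la(\g)$. Hence $j_\la\le a_\la$.
Conversely, choose $j_\la$ elements of $Z_\la(\g)$ and a dual family in
$U_\la(\g)$, compatibly with conjugation. For distinct weights $\la$ and $\la'$,
the space $U_\la(\g)$ annihilates $Z_{\la'}(\g)$, because $\la$ vanishes on
$Z_{\la'}(\g)\subset\fn_\C$. So the span of the chosen vectors and the common
kernel of the chosen covectors define a splitting.

An element of $U_\la(\g)$ is the sum of an element of $U_\la(\h)$ and of an
eigencovector of weight $\la$ on $\fb_\C$. An element of $Z_\la(\g)$ is the sum
of an eigenvector of weight $\la$ in $\fb_\C$ and of an element of $Z_\la(\h)$
commuting with $\fb$. An element of $Z_\la(\h)$ commutes with $\fb$ if and only
if it lies in $\fn_\C$. Hence
\[
\dim U_\la(\h)=u_\la-j_\la,\qquad
\dim\bigl(Z_\la(\h)\cap\fn_\C\bigr)=z_\la-j_\la.
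\]
By Lemma \ref{alg}$(ii)$, condition \eqref{Sigma} says that $j_\la\ge k_\la$ for
all $\la$ and $\sum j_\la\le s^0$. The corollary now follows from
Theorems \ref{T1} and \ref{T2}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

\begin{proof}
Let $\g$ be the Lie algebra of $G$, and $(h,e,f)$ a principal
$\mathfrak{sl}_2$-triple in $\g$. By a theorem of Kostant \cite{Ko}, $\g$ is the
direct sum of irreducible $\mathfrak{sl}_2$-modules of highest weights $2m_i$,
where the $m_i$ are the exponents of $\g$. Since $\g$ is not of type $D_{2k}$,
they are distinct: $1=m_1<m_2<\cdots$.

Let $\fs=\R h+\R e$. Rescaling a complement of $\fs$ gives brackets $\mu_t$
($t>0$), all isomorphic to that of $\g$, which converge as $t\to0$ to the
bracket of
\[
\g_0=\fs\ltimes(\g/\fs),
\]
where $\g/\fs$ is abelian. The algebra $\g_0$ is solvable and its weights are
real.

Let $f_i$ be a lowest weight vector of the $i$-th module, with $f_1=f$. The
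vectors $e,f_1,f_2,\dots$ are eigenvectors of $\ad_h$ with distinct eigenvalues.
So $h$ and $e+\sum f_i$ generate $\g_0$, and $d(\g_0)=2$. The kernel of $\ad_e$
in $\g_0$ is spanned by $e$, $f$ and the highest weight vectors of the modules
with $i\ge2$. Their eigenvalues $2,-2,2m_2,2m_3,\dots$ for $\ad_h$ are distinct.
By Lemma \ref{alg}$(ii)$, $c(\g_0,\g_0)=1$.

Hence $\g_0$, with the zero shift, has an admissible frame $\Phi$ with $q=s^-$
and $p=s^+$. As $B_-=0$, Lemma \ref{min} shows that the set
$\{F_\Phi\le\min F_\Phi+1\}$ is compact. On this set, the function $F_\Phi$
computed with $\mu_t$ converges uniformly to the one computed with the bracket
of $\g_0$. For small $t$ it therefore has a local minimum in the interior. Since
$\g$ is unimodular, \eqref{var} gives
$\ric=\sum\xi_j^2-\sum\langle v_i,\cdot\rangle^2$ at this point. This form has
signature $(s^-,s^0,s^+)$.
\end{proof}

We close with some examples computed from \eqref{Sigma}. Here $\fe(2)$ is the
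Lie algebra of Euclidean motions of the plane, $\mathfrak{heis}_3$ is the
Heisenberg algebra, and $k\ge2$. In the sixth row, $\R^k$ acts by the traceless
diagonal matrices. The first three rows agree with \cite[Table 3]{KN}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Lie algebra & Realizable Ricci signatures\\
\hline
$\fe(2)\oplus\R$ & $(2,1,1)$, $(3,0,1)$, $(2,0,2)$, $(0,4,0)$\\
$\R\ltimes_{\mathrm{diag}(1,1,-2)}\R^3$ & $(2,1,1)$, $(1,3,0)$\\
$\mathfrak{so}(2)\ltimes\mathfrak{heis}_3$ & $(2,1,1)$, $(3,0,1)$, $(2,0,2)$\\
$\fe(2)\oplus\mathfrak{heis}_3$ & $(2,3,1)$, and all triples with $s^-\ge3$,
$s^+\ge1$\\
$\R\ltimes_{\mathrm{diag}(I_k,-I_k)}\R^{2k}$ & $(j+1,\,2k-2j,\,j)$ for
$0\le j\le k$\\
$\R^k\ltimes\R^{k+1}$ & $(k,k+1,0)$, and all triples with $s^-\ge k$,
$s^+\ge1$\\
$\fe(2)^k$ & $(0,3k,0)$, and all triples with $s^-\ge2$, $1\le s^+\le2s^-$\\
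\hline
\end{tabular}

\medskip
\textbf{Table 1}: Ricci signatures of some unimodular solvable Lie groups.
\end{center}

\end{document}
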